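# Exact Dynamic Geodesic Nearest Neighbor Searching in Polygons with Holes and on Polyhedral Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a data structure for exact geodesic nearest neighbor queries among a changing set of at most $n$ point sites in a fixed domain $P$ with $m$ vertices. The domain may be a polygon with any number of holes, a terrain, or any orientable polyhedral surface of constant genus. The sites may have additive weights. After preprocessing $P$ in time polynomial in $m$, a query takes $O(\log^2 n\log\log n\log m)$ expected time and each insertion or deletion takes $O(\log^5 n\log m)$ expected time. The sites occupy $O(n\log n)$ expected space. Among these domains, exact polylogarithmic bounds were previously known only for simple polygons. Our main tool is a description of the geodesic Voronoi diagram by $O(n)$ intervals in the shortest path trees of the sites. Its size depends neither on $m$ nor on the number of holes.

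## 1 Introduction

The *geodesic distance* $\pi(p,q)$ between two points of a domain $P$ is the length of a shortest path between them inside $P$. We study how to maintain a set $S$ of sites in $P$, under insertions and deletions, so that we can quickly report the site nearest to a query point and its distance. The domain is fixed, so we may preprocess it. After that, the cost of an operation should be polylogarithmic in both the number of sites $n$ and the number of vertices $m$. We want to achieve this for domains with obstacles and for terrains.

**Related work.** For the Euclidean plane, Chan [8] gave the first solution with polylogarithmic update and query times. A later version answers queries in $O(\log^2 n)$ time and has $O(\log^4 n)$ amortized update time [9]. Kaplan et al. [19] and Liu [21] obtain polylogarithmic bounds for other distance functions of constant complexity.

Agarwal, Arge, and Staals [1] solved the problem in a simple polygon. They use $O(n\log^3 n\log m+m)$ space, answer queries in $O(\log^2 n\log^2 m)$ time, and perform updates in $O(\log^7 n\log m+\log^6 n\log^3 m)$ amortized expected time. De Berg and Staals [5] extended this to $k$ nearest neighbors. For additively weighted sites in a simple polygon, Brewer and Wang [7] recently gave a structure whose query and deletion times are $\sqrt n$ up to logarithmic factors.

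Much less is known when $P$ has holes. Recomputing the Voronoi diagram takes $O((n+m)\log(n+m))$ time [18]. Van der Laan, Staals, and Theunissen [20] give a dynamic structure of near-linear size for $(1+\varepsilon)$-approximate queries. They know of no exact dynamic structure, and note that even insertions alone are challenging. They also point out that an exact solution seems to require two-point distance queries. The known structures that answer such queries in polylogarithmic time have size a high power of $m$ [4, 11, 25]. For example, $O(m^{10+\varepsilon})$ space gives $O(\log m)$ query time [4].

**Our results.** We show that polynomial preprocessing of the domain, as used for two-point queries, suffices for the fully dynamic problem (Theorem 1). This holds for any number of holes, on polyhedral surfaces of constant genus, and with additive weights. The update bound is not amortized, and at the cost of a factor $O(\log^2 n)$ it holds with high probability. We also show that, under the online matrix-vector conjecture, the restriction on the genus cannot be dropped.

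The exponent of $m$ in our preprocessing bound comes from quantifier elimination. It is large, and we do not try to optimize it. In particular, in a simple polygon the structures of [1, 7] need far less space for $P$.

## 2 An overview of the approach

A *domain* is a connected, orientable, triangulated surface $P\subset\mathbb R^3$, possibly with boundary. Its *genus* $g$ is that of the closed surface obtained by capping each boundary component with a disc. Polygons with holes and terrains have genus zero. Until Section 7 we treat $g$ as a constant. We use a real RAM that can find roots of polynomials of constant degree. In asymptotic bounds, all logarithms are at least one.

A site $s$ is a point of $P$ with a weight $w_s$, and its distance function is $f_s(q)=w_s+\pi(s,q)$. Site $t$ *beats* site $s$ at $q$ if $f_t(q)<f_s(q)$, or if the two values are equal and $t$ was inserted later. For a set $R$ of sites and $s\in R$, the *Voronoi region* $V(s,R)$ consists of the points at which no site of $R$ beats $s$. These regions partition $P$.

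**Why holes are difficult.** The approach of [1] splits a simple polygon along a diagonal. The sites on one side induce a Voronoi diagram on the other side that is a forest. In a domain with holes there may be no separating diagonal, and a single bisector may have $\Omega(m)$ components. Even the topological complexity of the diagram of two sites may thus be too large.

**The general approach.** We do not subdivide $P$. Instead, each site $s$ orders the points of $P$ by a preorder traversal of its shortest path tree. We cover this order by intervals, in each of which a comparison with one other site decides membership in the region of $s$. In Section 3 we show that $O(n)$ intervals suffice in total, and that each is determined by at most four sites. Preorders of shortest path trees have been used before for point location in Voronoi diagrams of planar graphs [16]; see also [15].

Every question that we ask about these intervals involves a constant number of sites. After polynomial preprocessing of $P$, such a question takes $O(\log m)$ time (Section 4).

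In Section 5 we build a static structure on three quarters of a given set of sites. We choose these sites so that deleting any fixed site forces us to move only $O(\log n)$ others elsewhere, in expectation. Setting aside sites that occur in many conflict lists, and reinserting sites after a deletion, are ideas of Chan [8]. Counting the occurrences over all levels together is due to Kaplan et al. [19]. We apply these ideas directly to Voronoi diagrams of random samples, so we need no shallow cuttings. In Section 6 we combine $O(\log n)$ static structures and obtain our main result.

**Theorem 1.** *Let $P$ be a domain of constant genus with $m$ vertices. After preprocessing $P$ in $m^{O(1)}$ time and space, we can maintain an initially empty set of at most $n$ additively weighted sites in $O(n\log n)$ additional expected space. Each insertion or deletion takes $O(\log^5 n\log m)$ expected time. Each geodesic nearest neighbor query takes $O(\log^2 n\log\log n\log m)$ expected time, and its answer is always exact.*

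The expectations are over our random choices, for any fixed sequence of operations. The answers do not depend on these choices. The bounds therefore also hold when operations are chosen on the basis of earlier answers.

## 3 An implicit representation of the Voronoi diagram

**Canonical paths.** Fix $p\in P$. We order the shortest paths that start at $p$ lexicographically, as follows. A path precedes its extensions. Otherwise, two paths have a longest common prefix, ending in a point $z$. We turn counterclockwise around $z$, starting from the direction that points back along the prefix, and the path that we meet first is the earlier one. If $z=p$, we start from a reference direction, parallel to an edge that we fix once for each triangle, edge, and vertex of $P$. At a boundary point we turn through the capping disc.

The *canonical path* $\Pi(p,q)$ is the earliest of the finitely many shortest paths from $p$ to $q$. Every prefix of a canonical path is canonical, since replacing it by an earlier shortest path would make the whole path earlier. Hence any finite set of canonical paths from $p$ forms a tree.

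We write $q\prec_p q'$ if $\Pi(p,q)$ precedes $\Pi(p,q')$. This is a linear order on $P$. The relations $\pi(p,q)=r$, $z\in\Pi(p,q)$, and $q\prec_p q'$ are semialgebraic (Appendix A).

By the triangle inequality, $f_t-f_s$ does not increase along a shortest path from $s$. This gives the following.

**Observation 2.** *If $t$ beats $s$ at a point of $\Pi(s,q)$, then $t$ beats $s$ at $q$. In particular, $q\in V(s,R)$ implies $\Pi(s,q)\subseteq V(s,R)$.*

**Labels.** Let $s\in R$. A point of $V(s,R)$ is *blank* for $(s,R)$. Every other point $q$ has a *label* for $(s,R)$, namely the first site other than $s$ whose region $\Pi(s,q)$ visits. This site exists because the regions are semialgebraic, and so cut the path into finitely many pieces.

Equivalently, the label is the unique $t\ne s$ for which there is a point $z\in\Pi(s,q)\cap V(t,R)$ with
$$\Pi(s,z)\subseteq V(s,R)\cup V(t,R).$$
We call $z$ a *witness*. By Observation 2, the label of $q$ beats $s$ at $q$.

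**Lemma 3.** *Let $s\in R'\subseteq R$, and suppose that, for $(s,R)$, the point $q$ is blank or has a label in $R'$. Then for every set $X$ of sites, possibly empty, $q$ has the same label for $(s,R\cup X)$ as for $(s,R'\cup X)$, or is blank for both.*

*Proof.* Let $z$ be a witness for $q$, or let $z=q$ if $q$ is blank. At every point of $\Pi(s,z)$, the nearest site in $R$ belongs to $R'$. So the Voronoi diagrams of $R\cup X$ and $R'\cup X$ agree along $\Pi(s,z)$. This part of the path decides the label in both diagrams, because either $z=q$ or a site of $R'$ beats $s$ at $z$. ∎

List the labeled points in the order $\prec_s$, skipping the blank ones. A *run* for $(s,R)$ is a maximal consecutive set of points in this list that have the same label.

**Lemma 4.** *The sites $s\in R$ with $V(s,R)\neq\emptyset$ have at most $7|R|+12g$ runs in total.*

*Proof.* For each such site $s$, take an arbitrary finite set $Z_s$ of labeled points, ordered by $\prec_s$. We show that the label changes at most $6|R|+12g$ times in these sequences together. This suffices: if $s$ has at least $k$ runs, then some $Z_s$ has at least $k-1$ changes.

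For each $s$ and each $q\in Z_s$, with label $t$ and witness $z$, draw the paths $\Pi(s,z)$ and $\Pi(t,z)$. Their union is a finite graph $G$ embedded in $P$. Its nodes are the endpoints and bends of the paths, and the points where paths cross, meet, or separate.

The nodes in any one region $V(t,R)$ induce a connected subgraph. Indeed, if such a node lies on a drawn path from $t$, then the prefix of that path connects it to $t$ inside the region. Otherwise it lies on a path $\Pi(s,z)$ whose remainder stays in $V(t,R)$. It is then connected to $t$ by this remainder and $\Pi(t,z)$.

On the paths drawn from $s$, the prefixes formed by nodes in $V(s,R)$ make up a tree $T_s$. Extend $T_s$ to a spanning tree of the nodes in $V(s,R)$. Contract all these spanning trees and delete the loops. This leaves an embedded multigraph $H$ whose vertices are sites.

For $q\in Z_s$, let $e(q)$ be the edge by which the path from $s$ to the witness leaves $T_s$. In $H$ this edge joins $s$ to the label of $q$. Contracting a tree places the edges that leave it in the order in which a walk around the tree meets them. For $T_s$, this is the lexicographic order. So, as $q$ advances through $Z_s$, the edge $e(q)$ moves monotonically, and at most once, around $s$.

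Call a corner of $H$ *mixed* if its two edges lead to different neighbors. By the previous paragraph, we can charge every change of label to its own mixed corner.

Consider a component of $H$ with $v\ge2$ vertices, $e$ edges, and $f$ face walks, and let $g'$ be the genus of its rotation system. Every face walk has length at least two, and a walk of length two has no mixed corner. Thus a walk of length $k$ has at most $3(k-2)$ mixed corners. By Euler's formula, the component has at most
$$3(2e-2f)=6(v-2+2g')$$
mixed corners. The components have disjoint neighborhoods in the capped surface, so their genera sum to at most $g$. The lemma follows. ∎

**Cells.** Let $V(s,R)\ne\emptyset$. Consider a run for $(s,R)$ with label $t$, and let $u$ and $u'$ be the labels of the previous and the next run. Let $I$ be the $\prec_s$-interval of all points that come after the entire previous run and before the entire next run. For the first and the last run we omit the missing label and condition.

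We call $\Delta=(s,t,u,u',I)$ a *cell* of $R$. It has *owner* $s$, *rival* $t$, interval $I(\Delta)=I$, and *defining set* $D(\Delta)=\{s,t,u,u'\}$. If $s$ has no runs, it owns a single cell, with interval $P$ and defining set $\{s\}$.

The *region* $V(\Delta)$ is the set of blank points in $I(\Delta)$. These are exactly the points of $I(\Delta)$ at which the rival does not beat the owner. A site $x\notin D(\Delta)$ *conflicts* with $\Delta$ if some point of $I(\Delta)$ has label $x$ for $(s,D(\Delta)\cup\{x\})$.

We write $\mathcal C(R)$ for the set of cells of $R$. By convention, $\mathcal C(\emptyset)$ consists of one cell with region $P$, no owner, and an empty defining set. Every site conflicts with it.

**Lemma 5.** *There are $O(|R|+1)$ cells in $\mathcal C(R)$, and every point of $P$ lies in the regions of one or two of them. A cell $\Delta\in\mathcal C(R)$ with owner $s$ has the following properties.*

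1. *If $D(\Delta)\subseteq R'\subseteq R$, then $\Delta\in\mathcal C(R')$, with the same region.*
2. *A site $x\notin D(\Delta)$ conflicts with $\Delta$ if and only if some point of $I(\Delta)$ has label $x$ for $(s,R\cup\{x\})$. In particular, no site of $R$ conflicts with $\Delta$.*
3. *A site that beats $s$ at a point of $V(\Delta)$ conflicts with $\Delta$.*

*Proof.* Lemma 4 bounds the number of cells. A point of $V(s,R)$ lies in two intervals of $s$ if it lies between two consecutive runs, and in one interval otherwise.

(1) The region of $s$ remains nonempty in $R'$. By Lemma 3, all blank points stay blank, and the run of $\Delta$ and its neighboring runs keep their labels. So these runs define the same interval in $R'$, with the same blank points.

(2) Apply Lemma 3 with $R'=D(\Delta)$ and $X=\{x\}$.

(3) Suppose that $x$ beats $s$ at $q\in V(\Delta)$. Then $q$ has a label for $(s,R\cup\{x\})$. This label beats $s$ at $q$, which no site of $R$ does. So the label is $x$, and (2) applies. ∎

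## 4 Computing with cells

**Predicates.** A *predicate* is a first-order formula of constant length over the reals that may also use the relations $p\in P$, $\pi(p,q)=r$, $z\in\Pi(p,q)$, and $q\prec_p q'$. A site enters a predicate through its coordinates, weight, and insertion number. We prove the following lemma in Appendix A.

**Lemma 6.** *These four relations are semialgebraic, with coefficients that are algebraic over the field generated by the coordinates of the vertices of $P$. After $m^{O(1)}$ preprocessing, we can evaluate any fixed predicate, and compute $\pi(p,q)$, in $O(\log m)$ time.*

For a constant number of sites, the definition by witnesses expresses labels by predicates. A labeled point $q$ lies in the $j$-th run if and only if the longest sequence $q_1\prec_s\dots\prec_s q_k=q$ of labeled points, with consecutive labels different, has length $j$. For constant $j$ this is a predicate too.

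By Lemma 5(1), every cell $\Delta$ is a cell of $D(\Delta)$. We store it as $(s,t,u,u',j)$, where $j$ is the index of its run for $(s,D(\Delta))$. Lemma 4 gives $j\le 28+12g$. Hence a fixed collection of predicates lets us

- test whether a point lies before, in, or after $I(\Delta)$, and whether it lies in $V(\Delta)$;
- test whether a site conflicts with $\Delta$;
- test whether two intervals with the same owner intersect, and which of them starts or ends first.

**General position.** We assume that the weights are algebraically independent over the field generated by the coordinates of all vertices, sites, and query points. We enforce this by symbolic perturbation [14], also when all weights are zero.

Specifically, consider a predicate $\Phi$ on sites $s_1,\dots,s_k$, listed in order of insertion. We replace it by the predicate "for all sufficiently small $\varepsilon_1>0$, …, for all sufficiently small $\varepsilon_k>0$, $\Phi$ holds with weights $w_{s_i}+\varepsilon_i$".

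A semialgebraic subset of $\mathbb R$ contains or avoids some interval $(0,\delta)$. So, for a finite sequence of operations, we can choose real perturbations one at a time, small enough that all of the finitely many predicates that could be asked take their perturbed truth values. We can also choose each perturbation transcendental over the input and the earlier perturbations. Our algorithm behaves exactly as it would on this generic input, and its answers are nearest sites for the original weights.

The next lemma lets us find the neighbors of a site in a coarser diagram.

**Lemma 7.** *Let $R\subseteq R'$, let $s\in R'$ with $V(s,R')\neq\emptyset$, and suppose that $x$ occurs as a label for $(s,R'\cup\{x\})$. Then there is a cell $\Delta\in\mathcal C(R)$ such that each of $s$ and $x$ belongs to $D(\Delta)$ or conflicts with $\Delta$.*

*Proof.* The case $R=\emptyset$ is trivial. Otherwise, let $q$ have label $x$, and let $z$ be the first point on $\Pi(s,q)$ in the closure of $\Pi(s,q)\cap V(x,R'\cup\{x\})$. Let $\Delta\in\mathcal C(R)$ satisfy $z\in V(\Delta)$, and let $a$ be its owner.

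By continuity, $f_x(z)\le f_a(z)$. We also have $f_s(z)\le f_a(z)$, since $z$ is either the location of $s$, which lies in $V(s,R')$, or a limit of points of $V(s,R'\cup\{x\})$.

Let $y\in\{s,x\}\setminus D(\Delta)$. Then
$$\mu=\sup_{v\in V(\Delta)}\bigl(f_a(v)-\pi(y,v)\bigr)\ \ge\ w_y.$$
The number $\mu$ is first-order definable from the coordinates and the weights of $D(\Delta)$, so it is algebraic over the field they generate. General position gives $\mu>w_y$. Thus $y$ beats $a$ somewhere in $V(\Delta)$, and Lemma 5(3) applies. ∎

**Lemma 8.** *Let $V(s,R)\neq\emptyset$. Given a set $C\subseteq R\setminus\{s\}$ that contains all labels for $(s,R)$, we can compute the cells of $s$, in order, with $O(1+|C|\log|C|)$ predicate evaluations.*

*Proof.* By Lemma 3 we may replace $R$ by $C\cup\{s\}$. The case $|C|\le1$ takes $O(1)$ evaluations. Otherwise, split $C$ into halves and recursively compute the cells of $s$ against each half.

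In each result, subtract from every interval its predecessor, which gives a partition of $P$ into intervals. Merge the two partitions. By Lemma 4 there are $O(|C|)$ pieces.

Consider a piece whose two cells have rivals $t_1$ and $t_2$, where we omit a missing rival. Applying Lemma 3 once for each half shows that, on this piece, the labels for $(s,C\cup\{s\})$ equal those for $(s,\{s,t_1,t_2\})$. The latter form $O(1)$ runs. Intersect these runs with the piece and discard the empty intersections.

Over all pieces we obtain an ordered list of $O(|C|)$ nonempty sets, each with a single label and each described by $O(1)$ sites. Grouping consecutive sets with equal labels gives the runs, and hence $t$, $u$, and $u'$ for every cell. To find $j$, we test which run for $(s,\{s,t,u,u'\})$ contains one of the sets in the group. The merge step thus takes $O(|C|)$ evaluations. ∎

## 5 A static structure that prepares for deletions

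Let $X$ be a set of $N\ge1$ sites. We select a subset $A\subseteq X$ and build a nearest neighbor structure on it. Each $y\in A$ also gets an *eviction set* $\mathrm{Ev}(y)$, consisting of the sites that we will move elsewhere when $y$ is deleted.

### 5.1 Sampling and rejecting sites

The following is the usual exponential decay bound for random sampling [12], under the weak locality condition of Agarwal, Matoušek, and Schwarzkopf [2]. We include the proof. A *$\rho$-sample* contains each element independently with probability $\rho$.

**Lemma 9.** *Let $R$ and $W$ be disjoint sets of sites, let $Q$ be a $\rho$-sample of $W$, and let $Q'$ be a $(\rho/2)$-sample of $W$. If $k$ sites of $W$ conflict with a cell $\Delta$, then*
$$e^{\rho k/2}\,\Pr[\Delta\in\mathcal C(R\cup Q)]\ \le\ 16\,\Pr[\Delta\in\mathcal C(R\cup Q')].$$

*Proof.* For $\Delta$ to appear, the sample must contain the $d\le4$ sites of $D(\Delta)\cap W$ and none of the $k$ conflicting sites. Given this, by Lemma 5(1) the event is preserved when other sites are removed from the sample. So its probability is $\rho^d(1-\rho)^k a(\rho)$ for a nonincreasing function $a$. Now use $1-\rho\le(1-\rho/2)e^{-\rho/2}$. ∎

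Let $\ell=\lceil\log_2N\rceil+1$, let $\rho_i=2^{i-\ell}$, and let $\Lambda=c\ell$ for a sufficiently large constant $c\ge1$. We construct sets $\emptyset=R_0\subseteq R_1\subseteq\dots\subseteq R_\ell=A$.

Initially every site is *waiting* and has *load* zero. At the start of round $i$ we have the cells of $R_{i-1}$, and for each such cell $\Delta$ the list $L(\Delta)$ of waiting sites that conflict with it. Round $i$ has three steps.

1. For every $\Delta\in\mathcal C(R_{i-1})$, add $4+\rho_i|L(\Delta)|$ to the load of each site in $L(\Delta)$. Then *reject* all waiting sites whose load exceeds $\Lambda$, and remove them from the lists.
2. Take a $\rho_i$-sample $Q_i$ of the sites that are still waiting, and set $R_i=R_{i-1}\cup Q_i$. For each $y\in Q_i$, set
$$\mathrm{Ev}(y)=\bigcup_{\Delta\in\mathcal C(R_{i-1}):\ y\in L(\Delta)}\bigl(L(\Delta)\cup D(\Delta)\bigr).$$
The sites of $Q_i$ stop waiting.
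3. Compute the cells of $R_i$ and their lists.

Since $\rho_\ell=1$, every site ends up in $A$ or is rejected. A rejected site $y$ has $\mathrm{Ev}(y)=\emptyset$.

**Lemma 10.** *(i) If $x\in A$ is not the nearest site to $q$ in $A$, then some $y\in A$ with $x\in\mathrm{Ev}(y)$ beats $x$ at $q$. (ii) Every $y\in Q_i$ has $|\mathrm{Ev}(y)|\le\Lambda/\rho_i$. (iii) Every fixed $y\in X$ has $\mathbb E\,|\mathrm{Ev}(y)|\le\Lambda$.*

*Proof.* (i) Let $i$ be minimal such that some $y\in R_i$ beats $x$ at $q$. Then $y\in Q_i$. Let $\Delta\in\mathcal C(R_{i-1})$ satisfy $q\in V(\Delta)$. If $R_{i-1}=\emptyset$, then $x,y\in L(\Delta)$.

Otherwise, by the minimality of $i$, the site $x$ is the owner of $\Delta$ or beats the owner at $q$. It follows that $y$ beats the owner at $q$. Neither site is ever rejected, so Lemma 5(3) gives $y\in L(\Delta)$ and $x\in L(\Delta)\cup D(\Delta)$.

(ii) and (iii) Suppose that $y$ is still waiting after step 1 of round $i$, and that its load grew by $\lambda_i$ in this step. Then $y$ is sampled with probability $\rho_i$, in which case $|\mathrm{Ev}(y)|\le\lambda_i/\rho_i$. The values $\lambda_i$ of all such rounds sum to at most $\Lambda$. ∎

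We have $\mathbb E|R_i|\le\sum_{j=1}^i\rho_jN\le2^i$. Condition on the history before $Q_i$ is drawn, and sum Lemma 9 over all cells. With the bound on the number of cells in Lemma 5, this gives
$$\mathbb E\sum_{\Delta\in\mathcal C(R_i)}(1+\rho_i|L(\Delta)|)^2=O(2^i).\tag{1}$$
Summing only over the cells whose region contains a fixed point $q$ gives
$$\mathbb E\sum_{\Delta\in\mathcal C(R_i):\ q\in V(\Delta)}(1+\rho_i|L(\Delta)|)=O(1).\tag{2}$$
Here the lists are those at the end of round $i$. Both bounds also hold for $i=0$.

### 5.2 Computing the cells and their lists

For $\Delta\in\mathcal C(R_{i-1})$, let $Q(\Delta)=L(\Delta)\cap Q_i$. Given the earlier rounds, its size is binomial with mean at most $2\rho_{i-1}|L(\Delta)|$. Lemma 5(3) implies:

$(\ast)$ *For $q\in V(\Delta)$, the nearest site to $q$ in $R_i$ is the owner of $\Delta$ or belongs to $Q(\Delta)$.*

The *children* of $\Delta$ are the cells of $R_i$ that have the same owner and whose intervals meet $I(\Delta)$.

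**Lemma 11.** *A cell $\Delta\in\mathcal C(R_{i-1})$ has $O(1+|Q(\Delta)|)$ children.*

*Proof.* Suppose that $\Delta$ has children, and let $s$ be its owner. If $q\in I(\Delta)$ has label $x$ for $(s,R_i)$, then by Lemma 3 it has label $x$ for $(s,D(\Delta)\cup\{x\})$. So $x$ lies in $D(\Delta)$ or conflicts with $\Delta$, and hence $x\in D(\Delta)\cup Q(\Delta)$.

By Lemma 3 again, the labels on $I(\Delta)$ are those for $(s,D(\Delta)\cup Q(\Delta))$. By Lemma 4 they form $O(1+|Q(\Delta)|)$ runs. Every child other than the first and the last has its run inside $I(\Delta)$. ∎

**Lemma 12.** *Each round takes $O(N\log N\log m)$ expected time.*

*Proof.* Steps 1 and 2 take $O(N\Lambda)$ expected time, by (1) and Lemma 10. We carry out step 3 in three parts and count predicate evaluations.

*Finding the nonempty regions.* By Observation 2, the region of a site is nonempty if and only if it contains the location of the site. For every $\Delta\in\mathcal C(R_{i-1})$, we consider its owner and the sites of $Q(\Delta)$. For each of these we test whether it lies in $V(\Delta)$ and beats all the others at its own location. By $(\ast)$, this finds exactly the sites with a nonempty region in $R_i$. It takes $O(\sum_\Delta(1+|Q(\Delta)|)^2)$ evaluations, which is $O(2^i)$ in expectation by (1).

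*Finding the cells.* For each site $s$ found above, let $C(s)$ be the union of those sets $D(\Delta)\cup Q(\Delta)$ that contain $s$, with $s$ removed. By Lemma 7, $C(s)$ contains all labels for $(s,R_i)$. We have $\sum_s|C(s)|\le\sum_\Delta(4+|Q(\Delta)|)^2$. So Lemma 8 computes all cells with $O(2^i\log N)$ expected evaluations. We find the children of the old cells by merging the old and the new intervals of each owner.

*Finding the lists.* Suppose that a waiting site $x$ conflicts with a cell $\Delta'\in\mathcal C(R_i)$ with owner $s$. By Lemma 5(2), some $q\in I(\Delta')$ has label $x$ for $(s,R_i\cup\{x\})$.

If $s\in Q_i$, then $x\in\mathrm{Ev}(s)$ by Lemma 7. So we test the waiting sites of $\mathrm{Ev}(s)$ against all cells of $s$. By Lemma 10(ii), this takes at most $(\Lambda/\rho_i)|\mathcal C(R_i)|$ tests in total, which is $O(N\Lambda)$ in expectation.

If $s\in R_{i-1}$, then by Lemma 3 the point $q$ has label $x$ for $(s,R_{i-1}\cup\{x\})$. Thus $x\in L(\Delta)$ for an old cell $\Delta$ of $s$ with $q\in I(\Delta)$, and $\Delta'$ is a child of $\Delta$. So we test each old list against the children of its cell. By Lemma 11 this takes $O(\sum_\Delta|L(\Delta)|(1+|Q(\Delta)|))$ tests. By (1), the expectation is $O(2^i/\rho_i)=O(N)$. ∎

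### 5.3 Answering queries

We call the construction *successful* if at most $N/4$ sites are rejected, and $|C(s)|\le7\Lambda$ for every round $i$ and every $s\in Q_i$ with a nonempty region.

**Lemma 13.** *The construction is successful with probability at least $4/5$.*

*Proof.* By (1), the total load added in one round has expectation $O(2^i/\rho_i)=O(N)$, with a constant independent of $c$. For sufficiently large $c$, Markov's inequality shows that the total load exceeds $\Lambda N/4$ with probability at most $1/10$. If it does not, at most $N/4$ sites are rejected.

Now fix $s$ and $i$, and condition on the history before $Q_i$ is drawn and on $s\in Q_i$. The site $s$ lies in at most $\Lambda/4$ lists, so the defining sets contribute at most $\Lambda$ sites to $C(s)$. By Lemma 10(ii), the number of other sites in $C(s)$ is binomial with mean at most $\Lambda$. By the Chernoff bound, it exceeds $6\Lambda$ with probability at most $2^{-6\Lambda}$. A union bound completes the proof, since $N\ell\,2^{-6\Lambda}\le1/10$. ∎

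We repeat the construction until it is successful. This increases the expected construction time, and the expectation of any nonnegative quantity, by a factor of at most $5/4$.

For a query point $q$, we find a cell of each $R_i$ whose region contains $q$, starting with the cell of $R_0$. Given such a cell $\Delta\in\mathcal C(R_{i-1})$, we use $(\ast)$ to find the nearest site $s$ in $R_i$.

- If $s$ is the owner of $\Delta$, we scan the children of $\Delta$ for an interval containing $q$.
- Otherwise $s\in Q_i$. By Lemmas 3 and 4, $s$ has $O(1+|C(s)|)=O(\Lambda)$ cells, and we use binary search among them.

By Lemma 11, this step takes $O(1+|Q(\Delta)|+\log\Lambda)$ evaluations. By (2), that is $O(\log\log N)$ in expectation. By (1) and Lemma 10(iii), the cells, lists, and eviction sets have total expected size $O(N\log N)$. We have proved the following.

**Theorem 14.** *Given a set $X$ of $N$ sites, in $O(N\log^2N\log m)$ expected time we can compute a random subset $A\subseteq X$, eviction sets, and a search structure, of total expected size $O(N\log N)$, such that:*

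1. *$|X\setminus A|\le N/4$.*
2. *If $x\in A$ is not the nearest site to $q$ in $A$, then some $y\in A$ with $x\in\mathrm{Ev}(y)$ beats $x$ at $q$.*
3. *Every fixed $y\in X$ has $\mathbb E\,|\mathrm{Ev}(y)|=O(\log N)$.*
4. *For every fixed $q$, finding the nearest site in $A$ takes $O(\log N\log\log N\log m)$ expected time.*

## 6 Putting everything together

We use a variant of the logarithmic method [3] in which the rebuilding times are fixed in advance. This matters for Theorem 14(3). If a structure's lifetime depended on its own random choices, then conditioning on its survival could make an eviction set large.

Let $\beta=c'\log^2n$ for a sufficiently large constant $c'$, and let $J\ge0$ be the smallest integer with $\beta2^J\ge n$. We keep *slots* $0,\dots,J$ and a *buffer*. Slot $j$ is empty or holds a structure from Theorem 14, with subset $A_j$ and eviction sets $\mathrm{Ev}_j$. A structure is never modified, so it may contain deleted sites.

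Every current site is *assigned* to exactly one slot or to the buffer, and has pointers to its eviction sets. We maintain the following invariant.

(I) *If $x$ is assigned to slot $j$, then $x\in A_j$, and $x\notin\mathrm{Ev}_j(y)$ for every deleted site $y\in A_j$.*

**Updates.** An inserted site is assigned to the buffer. To delete $y$, we remove its assignment. Then, for every $j$ with $y\in A_j$, we move to the buffer all sites of $\mathrm{Ev}_j(y)$ that are assigned to slot $j$.

We also keep a counter, which starts at a uniformly random value in $\{0,\dots,2^J-1\}$. After every update we increment it and find the largest $j\le J$ such that $2^j$ divides it. We collect the sites assigned to the buffer and to slots $0,\dots,j$, and rebuild slot $j$ on them. The sites of the new set $A_j$ are assigned to slot $j$. We rebuild slot $j-1$ on the rejected sites, and continue in this way down to slot $0$. The sites rejected there go to the buffer. All these steps preserve (I).

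**Queries.** We find the nearest site in each $A_j$ and discard it if it has been deleted. We report the best among the remaining answers and the sites in the buffer.

**Theorem 1 (restated).** *After $m^{O(1)}$ preprocessing of a domain of constant genus, we can maintain at most $n$ additively weighted sites in $O(n\log n)$ additional expected space, with $O(\log^5n\log m)$ expected time for each update and $O(\log^2n\log\log n\log m)$ expected time for each exact query.*

*Proof.* Let $x$ be the current site nearest to $q$. If $x$ is in the buffer, the query finds it. Otherwise $x$ is assigned to some slot $j$. Suppose that $x$ is not the nearest site in $A_j$. By Theorem 14(2), some $y\in A_j$ with $x\in\mathrm{Ev}_j(y)$ beats $x$ at $q$. This site $y$ must have been deleted, which contradicts (I). So queries are correct.

For the analysis, fix the initial value of the counter. The structure that occupies slot $j$ during a given update was then built at a fixed time, with fresh random choices. By Theorem 14(3), a deletion evicts $O(\log n)$ sites from it in expectation. For sufficiently large $c'$, every update therefore inserts or evicts at most $\beta$ sites in expectation.

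For $-1\le j\le J$, let $z_j$ be the supremum, over all updates, of the expected number of sites assigned to the buffer or to slots $0,\dots,j$ at the end of the update. Right after slot $j$ is rebuilt, these sites are exactly its input. So this input has expected size at most $z_j$.

Slot $j+1$ passes down at most a quarter of its input, and it is rebuilt every $2^{j+1}$ updates. In between, the number of sites below it grows only through insertions and evictions. Hence
$$z_J\le n\le\beta2^J,\qquad z_j\le\tfrac14z_{j+1}+\beta2^{j+1}\quad(-1\le j<J).$$
Downward induction gives $z_j\le4\beta2^j$.

Over the choice of the initial counter value, a given update rebuilds slot $j$ with probability $2^{-j}$. By Theorem 14, its expected cost is
$$\sum_{j=0}^J2^{-j}\cdot4\beta2^j\cdot O(\log^2n\log m)=O(\log^5n\log m).$$
This also covers moving the evicted sites and discarding the old structures.

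A query searches $O(\log n)$ structures and a buffer of expected size $z_{-1}\le2\beta$, which gives the claimed query time. The expected space is $O(n)+\sum_j\min\{z_j,n\}\cdot O(\log n)=O(n\log n)$. ∎

If no bound $n$ is known in advance, we start afresh whenever the number of sites has doubled or halved. The update bound is then amortized.

## 7 High-probability bounds and surfaces of large genus

**High-probability bounds.** Bernstein, Forster, and Henzinger [6, Theorem 2.1] prove the following. Suppose that a data structure stores $n^{O(1)}$ items and performs each update in expected time $\alpha$. Then, on a sequence of $n^{O(1)}$ updates, one can run $O(\log n)$ independent copies so that some copy is always up to date, and each update takes $O(\alpha\log^2n)$ time with high probability.

Since Theorem 1 bounds each update separately, this reduction applies. We bound the cost of a query in the up-to-date copy by the sum of its costs in all copies, had they all been up to date.

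**Corollary 15.** *In the setting of Theorem 1, for a sequence of $n^{O(1)}$ updates, we can perform each update in $O(\log^7n\log m)$ time with high probability in $n$. Queries remain exact and take $O(\log^3n\log\log n\log m)$ expected time.*

**Large genus.** In the online matrix-vector problem we must multiply an $N\times N$ Boolean matrix by $N$ vectors, reporting each product before we see the next vector. The OMv conjecture states that no algorithm with error probability at most $1/3$ does this in $O(N^{3-\varepsilon})$ time, for any $\varepsilon>0$. Henzinger et al. [17] show that the conjecture implies the same bound even after polynomial preprocessing of the matrix.

**Theorem 16.** *Assume the OMv conjecture, and let $\varepsilon>0$. No data structure for domains of arbitrary genus $g$ has $m^{O(1)}$ preprocessing time and $O((g+1)^{1/2-\varepsilon}\operatorname{polylog}(n+m))$ expected time per update and query.*

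*Proof.* We may assume $\varepsilon<1/2$. Add a row and a column of ones to the matrix, so that its bipartite graph is connected. With $\delta=1/(10N)$, place row $i$ at $(0,i\delta,0)$ and column $j$ at $(1,0,j\delta)$. Draw a segment for each entry equal to one. The rows and columns lie on two skew lines, so the segments meet only at endpoints. Their lengths lie between $1$ and $1.1$.

Let $P$ be the boundary of a sufficiently thin polyhedral neighborhood of this drawing. It has $N^{O(1)}$ vertices and genus $O(N^2)$. Represent each row and each column by a point of $P$ next to it. A row and a column have geodesic distance less than $2$ if their entry is one. Otherwise a path between them must follow at least three segments, and their distance exceeds $2$.

Given a vector, we insert the columns in its support, query every row, and delete the columns again. The distances give the product. All $N$ products take $O(N^2)$ operations, and hence $O(N^{3-2\varepsilon}\operatorname{polylog}N)$ expected time. Stopping after three times this bound contradicts the conjecture. ∎

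It remains open whether the preprocessing in Theorem 1 can be reduced to that of the best two-point distance structure.

## A Evaluating predicates

Call a subset of $\mathbb R^k$, for constant $k$, *tame* if in $m^{O(1)}$ time we can compute a Boolean formula for it whose atoms are polynomial inequalities of constant degree. We use two standard results.

- A first-order formula of constant length over tame sets defines a tame set. This follows from cylindrical algebraic decomposition, which takes polynomial time for fixed degree and dimension [13].
- A family of $M$ polynomials of constant degree, in a constant number of variables, can be preprocessed in $M^{O(1)}$ time so that we can locate a point in a sign-invariant decomposition in $O(\log M)$ time [10].

Storing a truth value with each part of the decomposition lets us test membership in a tame set in $O(\log m)$ time. It remains to show that our four relations are tame.

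**Sleeves.** A shortest path is simple and polygonal, and it is straight in the unfolding except at vertices [22]. Call it *free* if its interior contains no vertex. The *sleeve* of a free shortest path is the sequence of triangles whose interiors it meets. For a path contained in an edge, it is any one triangle containing the path. A shortest path that meets the interior of a triangle intersects that triangle in one segment, because a segment is the unique shortest curve between its endpoints in $\mathbb R^3$.

A sequence of adjacent triangles is *feasible* for $(p,q)$ if $p$ lies in the first triangle, $q$ lies in the last, and the segment between their images in the unfolding crosses the shared edges in order. This is a tame condition, and the segment then defines a path from $p$ to $q$.

In a polygon with holes a free path is just a segment, and the next lemma is not needed. For convex polyhedra, its counting bound is due to Mount [23].

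**Lemma 17.** *There are $O(m^4)$ sleeves, and we can list them in $m^{O(1)}$ time.*

*Proof.* We prove the bound for every surface $P'$ obtained by gluing the triangles of $P$ along a subset of their common edges. The facts above hold in $P'$ as well.

Fix distinct first and last triangles $T$ and $T'$. For each sleeve from $T$ to $T'$, choose a free shortest path with this sleeve. Call the part between leaving $T$ and entering $T'$ its *core*.

Suppose that two cores share two points. Their portions between these points coincide, since otherwise exchanging the portions would give a shortest path that bends at a point other than a vertex. Both cores are obtained by extending this common portion straight in both directions until it reaches $T$ or $T'$. So they are equal. Thus the cores of different sleeves share at most one point.

Join the ends of each core by segments to fixed interior points $o\in T$ and $o'\in T'$, and pull coinciding segments slightly apart. We obtain simple arcs from $o$ to $o'$ whose interiors pairwise intersect at most once. They are pairwise non-homotopic in the complement of the vertices, since their sleeves are different simple paths in the dual graph.

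Remove the boundary, the vertices, $o$, and $o'$ from the component that contains the arcs. This leaves a punctured oriented surface with Euler characteristic $\chi<0$ and $|\chi|=O(m)$. The arcs are essential, as they join different punctures. Przytycki [24] proves that such a surface carries at most $2|\chi|(|\chi|+1)$ essential simple arcs that are pairwise non-homotopic and intersect at most once. Summing over $T$ and $T'$ gives $O(m^4)$ sleeves.

To list the sleeves, we start with disjoint triangles and glue one edge at a time. A free shortest path crosses the new edge at most once, and its parts before and after the crossing are free shortest paths of the previous surface. So every sleeve is an old sleeve or a concatenation of two old sleeves. This gives $m^{O(1)}$ candidates.

From the candidates we compute all distances between vertices, using shortest paths in the graph of feasible vertex-to-vertex connections. The distance between arbitrary points $p$ and $q$ is the minimum over $m^{O(1)}$ choices. A choice is either one feasible candidate, or a feasible candidate from $p$ to a vertex $a$, a shortest path from $a$ to a vertex $b$, and a feasible candidate from $b$ to $q$. If we encode the choice by one real variable ranging over $m^{O(1)}$ integers, this minimum is expressed by a formula of constant length over tame sets.

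We can therefore test whether a candidate is the sleeve of some free shortest path, and discard it if it is not. Degrees do not grow from one gluing step to the next, since only the list of sleeves is passed on. ∎

*Proof of Lemma 6.* A canonical path that is not free consists of a free path to its first interior vertex $a$, a *middle part* from $a$ to its last interior vertex $b$, and a free path from $b$. If $a\ne b$, then the middle part is the earliest shortest path from $a$ to $b$ among those that leave $a$ in the same direction. Otherwise we could replace it and obtain an earlier path.

The middle part is thus determined by $b$ and its first free piece between two vertices. By Lemma 17 there are $m^{O(1)}$ possibilities. We compute each of them greedily: at every later vertex we take the first direction that continues along a shortest path to $b$.

A *route* is either a sleeve, or a sleeve followed by a middle part and another sleeve. There are $m^{O(1)}$ routes, and every canonical path is given by a feasible one. Number the routes. Let $\Gamma$ be the set of tuples $(k,p,q,\tau,z)$ such that route $k$ is feasible for $(p,q)$ and its path reaches $z$ after length $\tau$. This set is tame, because each link of a route is described by constant-degree conditions in its unfolding, and the lengths of the middle parts are precomputed.

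Represent a direction at $z$ by another point in a triangle containing $z$. The reference directions and the cyclic order of three directions are then tame, by a case distinction over the triangles involved.

Now $\pi(p,q)$ is the least $\tau$ such that $(k,p,q,\tau,q)\in\Gamma$ for some $k$. One shortest path precedes another if it is a proper prefix of the other, or if the two agree up to some length $\tau$ and their points just after $\tau$ satisfy the turning rule of Section 3. These are formulas of constant length over tame sets. The same then holds for "route $k$ gives the earliest shortest path from $p$ to $q$", and hence for $z\in\Pi(p,q)$ and $q\prec_pq'$. The set $P$ itself is clearly tame.

All coefficients arise from the vertex coordinates by arithmetic and root extraction. Finally, to compute $\pi(p,q)$, we locate $(p,q)$ among the tame sets "route $k$ is shortest" and evaluate the length of a route stored there. ∎
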